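\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{defn*}{Definition}

\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\kc}{\mathrm{kc}}

\title{Three monochromatic trees in random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How dense must a random graph be before, in every $3$-colouring of its edges, three monochromatic trees cover all the vertices? Brada\v{c} and Buci\'c showed that the threshold is $(\log n/n)^{1/4}$. We give a short, self-contained proof of their theorem. We delete as few vertices as possible so that any two remaining vertices share a monochromatic component, and then examine the neighbourhood of a single deleted vertex. The same idea gives proofs, a few lines each, of their two general theorems for $r$ colours.
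\end{abstract}

\section{Introduction}

If an adversary colours the edges of a graph $G$ with $r$ colours, how many monochromatic trees might we need to cover $V(G)$? The answer is denoted by $\tc_r(G)$. The trees may overlap, so it makes no difference to cover by monochromatic components instead. In a complete graph, the $r$ components through any one vertex will do. Whether $r-1$ components suffice is the intersecting case of Ryser's conjecture; see the survey \cite{Gy}.

Bal and DeBiasio \cite{BD} raised the question for the random graph $\Gnp$. They conjectured that $r$ trees suffice once every $r$ vertices have a common neighbour, which happens when $p$ has order $(\log n/n)^{1/r}$. Kohayakawa, Mota and Schacht \cite{KMS} confirmed this order of magnitude for two colours. They also presented an example of Ebsen, Mota and Schnitzer showing that for $r\ge 3$ the density must have order at least $(\log n/n)^{1/(r+1)}$. For three colours, an upper bound with exponent $1/8$ was obtained by Buci\'c, Kor\'andi and Sudakov \cite{BKS}, and one with exponent $1/6$ by Kohayakawa, Mendon\c{c}a, Mota and Sch\"ulke \cite{KMMS}. Brada\v{c} and Buci\'c \cite{BB} closed the gap, and our aim is to give a simpler proof of their result.

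\begin{theorem}[\cite{BB}]\label{thm:three}
There are constants $C,c>0$ such that w.h.p.\ $\tc_3(\Gnp)\le 3$ if $p>C(\log n/n)^{1/4}$, and w.h.p.\ $\tc_3(\Gnp)>3$ if $p<c(\log n/n)^{1/4}$.
\end{theorem}

The argument also yields their bound at the density where $\tc_r(\Gnp)$ first becomes bounded. This bound improved an earlier one of $(3r-2)r$ from \cite{BKS}.

\begin{theorem}[\cite{BB}]\label{thm:square}
Fix $r\ge2$. If $C$ is large enough and $p>C(\log n/n)^{1/r}$, then w.h.p.\ $\tc_r(\Gnp)\le r^2$.
\end{theorem}

\subsection*{The connection to intersecting families}

The components containing a given vertex can be viewed as an edge of an $r$-partite $r$-uniform hypergraph, and adjacent vertices then give intersecting edges. This standard translation underlies both \cite{BKS} and \cite{BB}. The latter paper isolates the following property.

\begin{defn*}
A hypergraph $H$ has \emph{intersecting $k$-covers} if it contains a family $F$ of pairwise intersecting edges such that, for any $k$ edges of $H$ (repetitions allowed), some member of $F$ meets all of them.
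\end{defn*}

Let $\kc_r(t)$ be the least $k$ for which this property forces an $r$-partite $r$-uniform hypergraph to have a vertex cover of size at most $t$. We recover the general connection theorem as well.

\begin{theorem}[\cite{BB}]\label{thm:connection}
Fix positive integers $r,t$ with $k=\kc_r(t)$ finite. For suitable constants $C,c>0$,
\begin{enumerate}[label=\alph*)]
\item $p<c(\log n/n)^{1/k}$ implies that w.h.p.\ $\tc_r(\Gnp)>t$, and
\item $p>C(\log n/n)^{1/(k+1)}$ implies that w.h.p.\ $\tc_r(\Gnp)\le t$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:three} does not follow from this, because the two exponents differ. The difficulty is that at the threshold four vertices have only about $\log n$ common neighbours, far too few to guarantee an edge between two such sets. To overcome it, Brada\v{c} and Buci\'c pass to a hypergraph of bounded size using a theorem of Bollob\'as, and sort its edges into a growing number of nested levels by iterating an expansion lemma. They then classify the intersecting $3$-partite $3$-uniform hypergraphs and follow the possible structures through the levels. Iterated expansion also drives the recent work of Liu and Yang \cite{LY} on a bipartite analogue.

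We replace the size reduction, the expansion lemma and the levels by one extremal choice. Let $S$ be a smallest set such that any two vertices outside $S$ share a component. Marking components at random shows that $|S|=O(\log n/p)$. Unless $S$ is empty, it therefore contains a vertex $v$ with $O(\log n)$ neighbours in $S$. Any three vertices then have a common neighbour in $N(v)\setminus S$. The minimality of $S$ restricts this set so severely that a short lemma about three-letter words finishes the proof.

Several ingredients have earlier sources. Random marking is the familiar device behind weighted set-pair inequalities such as Tuza's \cite{Tu}. The sparseness of small sets was used for two colours in \cite{KMS}. The two closing steps for three colours, namely applying K\H{o}nig's theorem and choosing one missed vertex for each candidate cover, come from \cite[Section 4]{BB}. The last step for Theorem~\ref{thm:square} follows \cite{BD,BB}. The lower bounds use the known constructions \cite{BD,KMS,BB} and are included for completeness. The new part is the reduction in Lemmas~\ref{lem:delete} and~\ref{lem:key}, together with the use of Lemma~\ref{lem:words} in place of the classification.

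\medskip\noindent
\textbf{Notation.} Logarithms are natural, $n$ is large, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$. We write $N(v)$ for the set of neighbours of $v$ and $\tau(H)$ for the least size of a vertex cover of $H$.

\medskip\noindent
\textbf{Organisation of the paper.} Section~\ref{sec:prelim} proves the routine facts we need about $\Gnp$. Section~\ref{sec:connection} contains the reduction, followed by Theorems~\ref{thm:square} and~\ref{thm:connection}. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, without using the other two theorems.

\section{Preliminaries}\label{sec:prelim}

In an $r$-edge-coloured graph, a \emph{component} is a connected component of the spanning subgraph formed by the edges of one colour. It may consist of a single vertex, and components of different colours are regarded as distinct. Thus each vertex lies in exactly $r$ components. Two vertices are \emph{linked} if some component contains both, and \emph{separated} otherwise. In particular, adjacent vertices are linked.

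The upper bounds use three standard properties of $\Gnp$.

\begin{lemma}\label{lem:random}
Fix positive integers $k,K$, and put $m=\lceil 3\log n/p\rceil$ and $d=\lceil 16K\log n\rceil$. If $C=C(k,K)$ is large enough and $p>C(\log n/n)^{1/k}$, then w.h.p.\ in $\Gnp$:
\begin{enumerate}[label=\alph*)]
\item any two disjoint sets of at least $m$ vertices are joined by an edge;
\item every non-empty set $S$ of at most $Km$ vertices has a vertex with fewer than $2d$ neighbours in $S$;
\item every set of at most $k$ vertices has at least $2d$ common neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) fails with probability at most $n^{2m}e^{-pm^2}\le n^{-m}$.

A set of size $s\le Km$ violating b) spans at least $ds$ edges. Since $sp\le 4K\log n\le d/4$, such a set exists with probability at most
\[
\sum_{s=1}^{Km} n^s\binom{\binom s2}{ds}p^{ds}
\le\sum_{s=1}^{Km} n^s\Big(\frac{esp}{2d}\Big)^{ds}
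\le\sum_{s\ge1}\big(ne^{-d}\big)^s=o(1).
\]

For c), the number of common neighbours of $k$ given vertices is binomial with mean $\mu\ge\frac12C^k\log n$. For large $C$ we have $\mu\ge4d$ and $\mu\ge8(k+1)\log n$. By Chernoff's bound, this number is below $\mu/2$ with probability at most $e^{-\mu/8}\le n^{-k-1}$. A union bound over the $k$-sets completes the proof.
\end{proof}

The lower bounds use the following fact from \cite{BD}.

\begin{lemma}\label{lem:sparse}
Fix positive integers $k,\ell$. If $c=c(k,\ell)>0$ is small enough and $p<c(\log n/n)^{1/k}$, then w.h.p.\ $\Gnp$ has an independent set $I$ of size $\ell$ such that every vertex has fewer than $k$ neighbours in $I$.
\end{lemma}

\begin{proof}
Choose $c$ with $(\ell c)^k=1/(8k)$. Fix $q=\lfloor n^{1/(3k)}\rfloor$ disjoint sets of size $\ell$, with union $A$. As $(\ell q)^2p=o(1)$, w.h.p.\ $A$ is independent. For each of the $q$ sets, the probability that no vertex outside $A$ has $k$ or more neighbours in it is at least
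\[
\big(1-(\ell p)^k\big)^n\ge\Big(1-\frac{\log n}{8kn}\Big)^n\ge n^{-1/(4k)}.
\]
These $q$ events are independent and $qn^{-1/(4k)}\to\infty$, so w.h.p.\ one of them occurs.
\end{proof}

Apart from Chernoff's bound, the only result we quote is the following.

\begin{theorem}[K\H{o}nig \cite{Ko}]\label{thm:konig}
If a bipartite graph has no matching of size $s+1$, then some set of at most $s$ vertices meets all its edges.
\end{theorem}

\section{The connection to intersecting families}\label{sec:connection}

We first show that few vertices have to be deleted to destroy all separated pairs.

\begin{lemma}\label{lem:delete}
Let $G$ be an $r$-edge-coloured graph in which any two disjoint sets of at least $m$ vertices are joined by an edge. Then some set of at most $2\cdot4^rm$ vertices meets every separated pair.
\end{lemma}

\begin{proof}
Take a maximal collection $\{x_1,y_1\},\dots,\{x_s,y_s\}$ of disjoint separated pairs. Its $2s$ vertices meet every separated pair, so it suffices to show that $s<4^rm$.

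Mark each component independently with probability $1/2$. Let $A$ be the set of vertices all of whose components are marked, and $B$ the set of vertices none of whose components is marked. These sets are disjoint, and no edge joins them, because adjacent vertices share a component. For each $i$, the $2r$ components of $x_i$ and $y_i$ are distinct, so the event that $x_i\in A$ and $y_i\in B$ has probability $4^{-r}$. Hence for some marking this event holds for at least $4^{-r}s$ indices $i$. Then $|A|,|B|\ge4^{-r}s$, which forces $4^{-r}s<m$.
\end{proof}

All three upper bounds come from the next lemma.

\begin{lemma}\label{lem:key}
Fix positive integers $r,k$. If $C=C(r,k)$ is large enough and $p>C(\log n/n)^{1/k}$, then w.h.p.\ for every $r$-edge-colouring of $G\sim\Gnp$ there is a set $X\subseteq V(G)$ such that:
\begin{enumerate}[label=P\arabic*)]
\item any two vertices of $X$ are linked;
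\item every set of at most $k-1$ vertices of $G$ has a common neighbour in $X$;
\item either $X=V(G)$, or there are two separated vertices $u,v$, each linked to every vertex of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $G$ satisfies Lemma~\ref{lem:random} with $K=2\cdot4^r$, and fix a colouring. Let $S$ be a smallest set meeting every separated pair. Any two vertices outside $S$ are linked, and $|S|\le Km$ by Lemma~\ref{lem:delete}. If $S$ is empty, take $X=V(G)$.

Otherwise choose $v\in S$ with fewer than $2d$ neighbours in $S$, and put
\[
X=N(v)\setminus S.
\]
Clearly P1) holds. Any set of at most $k-1$ vertices, together with $v$, has at least $2d$ common neighbours. These cannot all lie in $S$, which gives P2). Finally, $S\setminus\{v\}$ misses some separated pair, so $v$ is separated from a vertex $u\notin S$. Every vertex of $X$ is linked to $v$, being its neighbour, and to $u$, since both lie outside $S$.
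\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Apply Lemma~\ref{lem:key} with $k=r$. If $X=V(G)$, the $r$ components of any one vertex cover $G$. Otherwise extend $\{u,v\}$ to a maximal set $I$ of pairwise separated vertices. The $r|I|$ components meeting $I$ cover $G$, so it suffices to show that $|I|\le r$. If not, choose $r-1$ vertices of $I\setminus\{u,v\}$ and a common neighbour $w\in X$ of them. Counting $u$ and $v$, the vertex $w$ is linked to $r+1$ vertices of $I$. One of its $r$ components contains two of these, a contradiction.
\end{proof}

The colourings for the lower bounds are obtained by labelling vertices with words.

\begin{observation}\label{obs:labels}
Suppose each vertex of $G$ is labelled with a word of length $r$, and the labels of adjacent vertices agree in some position. Colour each edge by such a position. Then the $i$-th letter of the label is constant on every component of colour $i$.
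\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:connection}]
a) By the minimality of $k$, some $r$-partite $r$-uniform hypergraph $H$ with $\tau(H)>t$ has intersecting $(k-1)$-covers, given by a family $F$. (If $k=1$, take $t+1$ disjoint edges, with $F$ consisting of one of them.) View the edges of $H$ as words by listing their vertices part by part. Take $I$ from Lemma~\ref{lem:sparse} with $\ell=|E(H)|$, and label it bijectively with the edges of $H$. Label every other vertex with a member of $F$ meeting the labels of its at most $k-1$ neighbours in $I$. In the colouring of Observation~\ref{obs:labels}, the labels on each component have a vertex of $H$ in common. Every edge of $H$ is a label, so a cover of $G$ by $t$ components would give $\tau(H)\le t$.

b) Apply Lemma~\ref{lem:key} with $k+1$ in place of $k$. Let $H$ have the components as its vertices and, for each $w\in V(G)$, an edge consisting of the $r$ components of $w$. By P1) and P2), the edges coming from $X$ show that $H$ has intersecting $k$-covers. So $\tau(H)\le t$, which means that at most $t$ components cover $G$.
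\end{proof}

\section{Three colours}\label{sec:three}

We start with the lower bound in Theorem~\ref{thm:three}, which is the example of Ebsen, Mota and Schnitzer (see \cite{KMS}). By Lemma~\ref{lem:sparse} with $k=\ell=4$, if $p<c(\log n/n)^{1/4}$ then w.h.p.\ $G\sim\Gnp$ has an independent set $\{x_0,x_1,x_2,x_3\}$ with no common neighbour. Label $x_i$ with the word $iii$. Every other vertex is non-adjacent to some $x_j$. Choose such a $j$, and label the vertex with
\[
123,\quad 023,\quad 103\quad\text{or}\quad 120
\]
according as $j=0,1,2$ or $3$. Any two of these four words agree in some position, and the word for $j$ contains all of $0,1,2,3$ except $j$. So Observation~\ref{obs:labels} applies. In the resulting colouring no component contains two of the $x_i$, and therefore $\tc_3(G)\ge4$.

For the upper bound we need one fact about words over the alphabet $\{0,1,2,\dots\}$.

\begin{lemma}\label{lem:words}
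Let $F$ be a set of words of length three, each containing both a $0$ and a $1$, such that any two agree in some position. Then $|F|\le3$, or there is a position in which all words of $F$ agree.
\end{lemma}

\begin{proof}
The six binary words containing both letters form three complementary pairs, and $F$ has at most one word from each pair. So we may assume that some word of $F$ is not binary. After permuting the positions and renaming the letters other than $0$ and $1$, we have $012\in F$. Then every word of $F$ begins with $0$, has $1$ in the middle, or equals $102$.

Suppose $102\in F$. A third word of $F$ cannot end in $2$, so to agree with both $012$ and $102$ it must be $001$ or $110$. These two are complementary, so $|F|\le3$.

Suppose $102\notin F$. A word of $F$ not beginning with $0$ has the form $a10$ with $a\ne0$, and a word without $1$ in the middle has the form $0b1$ with $b\ne1$. Two such words agree nowhere. Hence all words of $F$ begin with $0$, or all have $1$ in the middle.
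\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:three}]
Apply Lemma~\ref{lem:key} with $r=3$ and $k=4$, and fix a colouring of $G$ in red, blue and green. If $X=V(G)$, the three components of any one vertex cover $G$. Otherwise let $u,v$ be as in P3). In each colour, give the components distinct numbers, with $0$ for that of $u$ and $1$ for that of $v$. The \emph{word} of a vertex lists the numbers of its three components, so two vertices are linked exactly when their words agree in some position. By P1) and P3), the set $F$ of words of vertices in $X$ satisfies the hypotheses of Lemma~\ref{lem:words}. This leaves two cases.

\begin{itemize}
\item $|F|\le3$. Each $f\in F$ names three components, and we claim that one of these triples covers $G$. If not, choose for each $f\in F$ a vertex $z_f$ outside the three components named by $f$. By P2), these at most three vertices have a common neighbour $w\in X$. But if $f$ is the word of $w$, then $w$ is separated from $z_f$, a contradiction.

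\item All words of $F$ agree in one position. Then $X$ lies in a single component $R$, say a red one. Form a bipartite graph on the blue and green components, joining a blue one to a green one if they share a vertex outside $R$. A matching of size three would give three vertices outside $R$, no two of which share a blue or a green component. By P2) they have a common neighbour in $R$. None of the three edges to it is red, so two are blue or two are green, a contradiction. By Theorem~\ref{thm:konig}, at most two components therefore cover $V(G)\setminus R$, and with $R$ they cover $G$.\qedhere
\end{itemize}
\end{proof}

\section{Concluding remarks and open problems}

Randomness enters the upper bound only through Lemma~\ref{lem:random}. So $\tc_3(G)\le3$ holds for every graph $G$ on at least four vertices that satisfies the three conclusions of that lemma with $k=4$ and $K=128$, for some positive integers $m$ and $d$.

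We have not optimised the constants. The proof needs $C$ to be large because the common neighbours of four vertices must outnumber the neighbours of $v$ in $S$. It is natural to ask whether one common neighbour is already enough in $\Gnp$.

\begin{question}
Does $\tc_3(\Gnp)\le3$ hold w.h.p.\ whenever $\varepsilon>0$ is fixed and $p\ge\big((4+\varepsilon)\log n/n\big)^{1/4}$?
\end{question}

Finally, Lemma~\ref{lem:key} holds for any number of colours. An analogue of Lemma~\ref{lem:words} for longer words might therefore help to locate the threshold for $\tc_r(\Gnp)\le r$ when $r\ge4$.

\begin{thebibliography}{9}

\bibitem{BD}
D.~Bal and L.~DeBiasio, \emph{Partitioning random graphs into monochromatic components}, Electron. J. Combin. \textbf{24} (2017), P1.18.

\bibitem{BB}
D.~Brada\v{c} and M.~Buci\'c, \emph{Covering random graphs with monochromatic trees}, Random Structures Algorithms \textbf{62} (2023); arXiv:2109.02569.

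\bibitem{BKS}
M.~Buci\'c, D.~Kor\'andi and B.~Sudakov, \emph{Covering graphs by monochromatic trees and Helly-type results for hypergraphs}, Combinatorica \textbf{41} (2021), 319--352.

\bibitem{Gy}
A.~Gy\'arf\'as, \emph{Vertex covers by monochromatic pieces: a survey of results and problems}, Discrete Math. \textbf{339} (2016), 1970--1977.

\bibitem{KMMS}
Y.~Kohayakawa, W.~Mendon\c{c}a, G.~O.~Mota and B.~Sch\"ulke, \emph{Covering $3$-edge-colored random graphs with monochromatic trees}, SIAM J. Discrete Math. \textbf{35} (2021), 1447--1459.

\bibitem{KMS}
Y.~Kohayakawa, G.~O.~Mota and M.~Schacht, \emph{Monochromatic trees in random graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 191--208.

\bibitem{Ko}
D.~K\H{o}nig, \emph{Gr\'afok \'es m\'atrixok}, Mat. Fiz. Lapok \textbf{38} (1931), 116--119.

\bibitem{LY}
X.-C.~Liu and X.~Yang, \emph{Exact three-component covers in $2$-coloured random bipartite graphs}, arXiv:2609.17567 (2026).

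\bibitem{Tu}
Z.~Tuza, \emph{Inequalities for two set systems with prescribed intersections}, Graphs Combin. \textbf{3} (1987), 75--80.

\end{thebibliography}

\end{document}
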